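# Skeleton charts of module Grassmannians by way of matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Huisgen-Zimmermann's theorem that the varieties $\mathfrak{Grass}(\sigma)$ and $\mathrm{GRASS}(\sigma)$, which parametrize the modules with skeleton $\sigma$ over a finite dimensional algebra, are affine, with explicit coordinates and equations. We read the coordinates as entries of matrices by which the arrows of the quiver act on the vector space with basis $\sigma$. The equations then say that these matrices satisfy the relations. One argument covers both varieties, and it uses only linear algebra and the standard charts of a Grassmannian.

## 1. Introduction and notation

The purpose of this note is to give a short, self-contained proof of the main theorem of Huisgen-Zimmermann's paper [9]. That paper parametrizes the modules over a finite dimensional algebra $\Lambda=K\Gamma/I$ by submodules $C$ of a projective module $Q$, the point $C$ standing for $Q/C$. For modules with top $T$ and dimension vector $\mathbf d$, there is a small version, in which $Q$ is the projective cover $P$ of $T$. In the big version, $Q$ is the projective cover $\mathbf P$ of the semisimple module with dimension vector $\mathbf d$. Prescribing first the radical layering $\mathbb S$, and then a skeleton $\sigma$ (a basis of paths adapted to the radical layers), leads to varieties
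$$\mathfrak{Grass}(\mathbb S)\supseteq\mathfrak{Grass}(\sigma)\qquad\text{and}\qquad \mathrm{GRASS}(\mathbb S)\supseteq\mathrm{GRASS}(\sigma),$$
respectively. The varieties attached to skeleta are the charts in which generic modules and irreducible components are computed in [2] and [10].

Here is the result in outline (see [9, Corollary 3.8, Theorems 3.12 and 3.17]). The full statements are Observation 3.2 and Theorems 3.4 and 3.7 below.

**Theorem** (Huisgen-Zimmermann). *Let $\sigma$ be a skeleton compatible with $\mathbb S$. Then $\mathfrak{Grass}(\sigma)$ is open in $\mathfrak{Grass}(\mathbb S)$, and $\mathrm{GRASS}(\sigma)$ is open in $\mathrm{GRASS}(\mathbb S)$.*

*In either setting, expanding the $\sigma$-critical paths in the basis $\sigma$ defines an isomorphism $\psi$ from the chart onto a closed subvariety of an affine space. The inverse of $\psi$ is explicit and parametrizes all modules with skeleton $\sigma$. Equations for the image can be computed from $\Gamma$ and generators of $I$, over any subfield of $K$ over which these generators are defined.*

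*Finally, $\mathrm{GRASS}(\sigma)\cong\mathfrak{Grass}(\sigma)\times\mathbb A^{N_0}$, and the dimension of the second factor depends only on $\mathbb S$.*

The only proof of the full statement known to us is the one in [9], which extends the uniserial case [3] and the case of a squarefree top [8]. It defines a module by generators and relations over a polynomial extension of $K\Gamma$, and then has to show that $\sigma$ is a basis. This takes a rewriting procedure and a cancellation argument [9, Lemma 3.13], followed by a base change and an analysis of the layers [9, Proposition 3.15]. For the regularity of $\psi$ and $\psi^{-1}$, the reader is referred to an argument in [3]. The big setting is handled by a further decomposition lemma [9, Lemma 3.18].

We start instead with the vector space on the basis $\sigma$ and let the arrows act on it. Linear independence of $\sigma$ then holds by construction, and the radical layers can be read off the matrices (Lemma 3.6). The homomorphism from $Q$ onto this module is exactly the point's coordinate in a standard chart of the Grassmannian, which gives regularity in both directions. The factor $\mathbb A^{N_0}$ consists of the coordinates that do not occur in the matrices. Thus none of the four ingredients listed above is needed. As a by-product, two-sided generators of $I$ suffice for the equations, where [9] uses left ideal generators.

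The device of letting arrows act on a forest of paths is not ours. Reineke uses it for noncommutative Hilbert schemes [11, Sections 3 and 4.1], following Van den Bergh [12]. Versions for quivers are due to Engel and Reineke [4, Section 7] and to Fedotov [6, Theorem 3.3], and the commutative analogue is the use of multiplication matrices for border bases [1]. For uniserial modules, Bongartz and Huisgen-Zimmermann identified the charts with varieties of triangular matrices [3, Theorem D]. The charts in [4, 6, 11] involve neither relations nor radical layerings, and they lie in quotients of spaces of framed representations; identifying such quotients with Grassmannians of submodules is a separate theorem (see [5]). Our contribution is to apply the device directly in the Grassmannian, together with the filtration by path length, so that it yields the whole theorem and no quotient variety is needed.

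**Conventions.** The field $K$ is algebraically closed, $\Gamma$ is a finite quiver with vertices $e_1,\dots,e_n$, and $I\subseteq K\Gamma$ is an admissible ideal. In a product $pq$ of paths, $q$ is traversed first. We write $\widehat J$ for the ideal of $K\Gamma$ generated by the arrows, $J$ for its image in $\Lambda$, and $L+1$ for the Loewy length of $\Lambda$. Modules are left modules, and $S_i=\Lambda e_i/Je_i$. Varieties are reduced, but may be reducible or empty. For a finite set $N$, we let $\mathbb A^N$ be the affine space with coordinates indexed by $N$.

## 2. The ambient varieties

In 2.A we set up a common notation for the small and big varieties of [9]. In 2.B we recall the standard charts of a Grassmannian in the form we need.

### 2.A. Modules with fixed radical layering

Fix a sequence $\mathbb S=(\mathbb S_0,\dots,\mathbb S_L)$ of semisimple modules, and let $s_{li}$ be the multiplicity of $S_i$ in $\mathbb S_l$. Put
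$$T=\mathbb S_0,\qquad t_i=s_{0i},\qquad d_i=\sum_l s_{li},\qquad t=\sum_i t_i,\qquad d=\sum_i d_i.$$
A module $M$ has *radical layering* $\mathbb S$ if $J^lM/J^{l+1}M\cong\mathbb S_l$ for $0\le l\le L$. Throughout, $Q$ is one of the two modules
$$P=\bigoplus_i(\Lambda e_i)^{t_i},\qquad \mathbf P=\bigoplus_i(\Lambda e_i)^{d_i}.$$

Let $\mathrm{Gr}$ be the Grassmannian of subspaces of codimension $d$ in $Q$, and set
$$\mathcal G_Q(\mathbb S)=\{C\in\mathrm{Gr}\mid C\text{ is a submodule and }Q/C\text{ has radical layering }\mathbb S\}.$$
This set is locally closed. Indeed, being a submodule is a closed condition, and the layering prescribes the ranks of the maps $e_iJ^lQ\to Q/C$.

In the notation of [9], $\mathcal G_{\mathbf P}(\mathbb S)=\mathrm{GRASS}(\mathbb S)$ and $\mathcal G_P(\mathbb S)=\mathfrak{Grass}(\mathbb S)$. The latter is defined there inside the Grassmannian of subspaces of $JP$. This makes no difference: that Grassmannian is a closed subvariety of $\mathrm{Gr}$, and $C\subseteq JP$ whenever $P/C$ has top $T$.

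### 2.B. Reminder: the standard charts of a Grassmannian

Let $V$ be a vector space of dimension $d$, and $j:V\to Q$ a linear map. Let $\mathcal O\subseteq\mathrm{Gr}$ consist of those $C$ for which the induced map $V\to Q/C$ is bijective. For $C\in\mathcal O$, denote by $\mathrm{pr}_C:Q\to V$ the unique linear map with kernel $C$ and $\mathrm{pr}_C\circ j=\mathrm{id}_V$.

**Observation 2.1.** *The set $\mathcal O$ is open in $\mathrm{Gr}$, and $C\mapsto\mathrm{pr}_C$ is an isomorphism of varieties*
$$\mathcal O\longrightarrow\{\pi\in\mathrm{Hom}_K(Q,V)\mid\pi\circ j=\mathrm{id}_V\},$$
*with inverse $\pi\mapsto\operatorname{Ker}\pi$.*

*Proof.* If $j$ is not injective, both sets are empty. Otherwise write $Q=j(V)\oplus W$. Then $\mathcal O$ consists of the graphs $\{w-jh(w)\mid w\in W\}$ of the linear maps $h:W\to V$. This is a standard open chart of $\mathrm{Gr}$, with the matrix entries of $h$ as coordinates [7, Lecture 6]. If $C$ is the graph of $h$, then $\mathrm{pr}_C|_W=h$. $\square$

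## 3. Skeleta and their affine charts

The notions in 3.A and 3.B are those of [9], but no result of that paper will be used. The main argument is in 3.C.

### 3.A. Skeleta and openness

Write $Q=\bigoplus_r\Lambda z_r$, where $\Lambda z_r$ is a copy of $\Lambda e(r)$ and $z_r$ corresponds to the vertex $e(r)$. Let $\widehat Q=\bigoplus_rK\Gamma\,\widehat z_r$ be the corresponding projective $K\Gamma$-module. We denote the residue map $\widehat Q\to\widehat Q/I\widehat Q=Q$ by $x\mapsto\overline x$.

A *path in $\widehat Q$* is an element $p\widehat z_r$, with $p$ a path of $\Gamma$ starting in $e(r)$. It has the length and endpoint of $p$. Its *initial subpaths* are the $p_1\widehat z_r$ for which $p=p_2p_1$.

**Definition 3.1 and comments.** A *skeleton compatible with $\mathbb S$* is a set $\sigma$ of paths of length at most $L$ in $\widehat Q$ which is closed under initial subpaths and contains exactly $s_{li}$ paths of length $l$ ending in $e_i$, for all $l$ and $i$. We fix such a $\sigma$, and let
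$$V=V_0\supseteq V_1\supseteq\dots\supseteq V_{L+1}=0,$$
where $V_l\subseteq\widehat Q$ is the span of the paths in $\sigma$ of length at least $l$. We use the notation of 2.B for the map $j:V\to Q$, $v\mapsto\overline v$.

A $\Lambda$-module $M$ *has skeleton $\sigma$* if there is a $K\Gamma$-epimorphism $f:\widehat Q\to M$ which, for each $l$, takes the paths of length $l$ in $\sigma$ to a basis of $J^lM$ modulo $J^{l+1}M$. By descending induction on $l$, this is equivalent to the following condition:
$$f\text{ maps }V_l\text{ bijectively onto }J^lM\text{ for all }l.\tag{1}$$
In that case $f$ also maps $e_iV_l$ bijectively onto $e_iJ^lM$, so $M$ has radical layering $\mathbb S$.

Let $\mathcal G_Q(\sigma)$ be the set of submodules $C\subseteq Q$ for which the canonical map $\widehat Q\to Q/C$ satisfies (1). For $Q=P$ this is $\mathfrak{Grass}(\sigma)$, and for $Q=\mathbf P$ it is $\mathrm{GRASS}(\sigma)$.

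**Observation 3.2** (cf. [9, Observation 3.7]). *We have $\mathcal G_Q(\sigma)=\mathcal G_Q(\mathbb S)\cap\mathcal O$. Hence $\mathcal G_Q(\sigma)$ is open in $\mathcal G_Q(\mathbb S)$.*

*Proof.* The inclusion $\subseteq$ follows from (1) and the comment after it. If $C$ lies in the intersection, each map $V_l\to J^l(Q/C)$ is an injection between spaces of the same dimension. $\square$

### 3.B. Critical paths and coordinates

**Definition 3.3 and comments.** A path $u$ in $\widehat Q$ is *critical* if $u\notin\sigma$ but all proper initial subpaths of $u$ lie in $\sigma$. Let $\sigma^+$ be the union of $\sigma$ with the set of critical paths. Thus $\sigma^+$ consists of all the $\widehat z_r$ and all the paths $\alpha b$ with $\alpha$ an arrow and $b\in\sigma$.

For a critical path $u$ of length $l$ ending in $e_i$, let $\sigma(u)$ be the set of paths in $\sigma$ of length at least $l$ ending in $e_i$. This is a basis of $e_iV_l$. Put
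$$N=\{(u,b)\mid u\text{ critical},\ b\in\sigma(u)\}.$$
For $c\in\mathbb A^N$ and $u\in\sigma^+$, define $[u]_c\in V$ by
$$[u]_c=\begin{cases}u&\text{if }u\in\sigma,\\[2pt] \sum_{b\in\sigma(u)}c_{u,b}\,b&\text{if }u\text{ is critical.}\end{cases}$$
In both cases,
$$[u]_c\in e_iV_l\quad\text{if }u\text{ has length }l\text{ and ends in }e_i.\tag{2}$$
Let $U(c)$ be the submodule of $Q$ generated by the residue classes of the differences $u-[u]_c$, for $u$ critical. (In [9], critical paths of length $L+1$ are excluded. They have $\sigma(u)=\varnothing$ and $\overline u=0$, so they affect neither $N$ nor $U(c)$.)

Now let $C\in\mathcal G_Q(\sigma)$. By (1), the map $\mathrm{pr}_C$ sends $e_iJ^lQ$ into $e_iV_l$. Hence there is a unique point $c\in\mathbb A^N$ with
$$\mathrm{pr}_C(\overline u)=[u]_c\quad\text{for all }u\in\sigma^+.\tag{3}$$
We denote it by $\psi(C)$. Its coordinates are the coefficients of the critical paths relative to the basis $\sigma$ of $Q/C$.

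**Theorem 3.4.** *Let $Q=P$ or $Q=\mathbf P$.*

(a) *The map $\psi$ is an isomorphism from $\mathcal G_Q(\sigma)$ onto a closed subvariety of $\mathbb A^N$. Its inverse is $c\mapsto U(c)$.*

(b) *Let $\phi(C)$ and $\chi(c)$ be the isomorphism classes of $Q/C$ and $Q/U(c)$. Then $\chi=\phi\circ\psi^{-1}$ maps $\operatorname{Im}\psi$ onto the set of isomorphism classes of $\Lambda$-modules with skeleton $\sigma$.*

(c) *Let $R$ generate $I$ as a left ideal, or merely as a two-sided ideal. Then $\operatorname{Im}\psi$ is the zero set of the entries of the matrices $A_\rho$, $\rho\in R$, computed in 3.5 below. If $R\subseteq K_0\Gamma$ for a subfield $K_0$ of $K$, these polynomials have coefficients in $K_0$.*

### 3.C. A module structure on the span of the skeleton

**3.5. The modules $M_c$ and their matrices.** Let $c\in\mathbb A^N$ be arbitrary. For an arrow $\alpha$ and a path $b\in\sigma$, set
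$$\alpha*b=\begin{cases}[\alpha b]_c&\text{if }\alpha\text{ starts where }b\text{ ends},\\ 0&\text{otherwise.}\end{cases}$$
By (2), this makes $V=\bigoplus_ie_iV$ a representation of $\Gamma$, that is, a $K\Gamma$-module. We call it $M_c$. Since $[\widehat z_r]_c\in e(r)V$, there is a unique $K\Gamma$-homomorphism
$$\pi_c:\widehat Q\to M_c\qquad\text{with}\qquad\pi_c(\widehat z_r)=[\widehat z_r]_c\ \text{ for all }r.$$

Let $A_\alpha$ be the matrix of $\alpha$ in the basis $\sigma$, with each $c_{u,b}$ replaced by a variable $X_{u,b}$. Every entry is $0$, $1$, or a variable. Let $A_{e_i}$ be the diagonal matrix of the projection onto $e_iV$. For $\rho\in K\Gamma$, define $A_\rho$ by substituting these matrices for the arrows and vertices in $\rho$ and multiplying out. Then $A_\rho(c)$ is the matrix by which $\rho$ acts on $M_c$.

**Lemma 3.6.** *For every $c\in\mathbb A^N$:*

(i) *$\pi_c(u)=[u]_c$ for all $u\in\sigma^+$. In particular, $\pi_c$ is the identity on $V$.*

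(ii) *$\widehat J^{\,l}M_c=V_l$ for all $l$.*

*Proof.* (i) We induct on the length of $u$. For length zero, this is the definition of $\pi_c$. Otherwise $u=\alpha b$ with $b\in\sigma$, and $\pi_c(u)=\alpha*\pi_c(b)=\alpha*b=[u]_c$.

(ii) By (2), every arrow maps $V_k$ into $V_{k+1}$, whence $\widehat J^{\,l}M_c\subseteq V_l$. Conversely, (i) gives $V_l=\pi_c(V_l)\subseteq\pi_c(\widehat J^{\,l}\widehat Q)\subseteq\widehat J^{\,l}M_c$. $\square$

*Proof of Theorem 3.4.* Put
$$Z=\{c\in\mathbb A^N\mid IM_c=0\}.$$
The annihilator of $M_c$ is a two-sided ideal, so $Z$ is the zero set of the entries of the $A_\rho$, $\rho\in R$. These have coefficients in $K_0$ if $R\subseteq K_0\Gamma$. For (a) and (c), it therefore suffices to show that $\psi$ is an isomorphism onto $Z$ with inverse $c\mapsto U(c)$.

*Step 1. If $C\in\mathcal G_Q(\sigma)$ and $c=\psi(C)$, then $c\in Z$ and $C=U(c)$.*

The linear bijection $V\to Q/C$ commutes with the vertices. By (3), it sends $\alpha*b$ to $\alpha\overline b+C$. So it is an isomorphism $M_c\cong Q/C$, and $c\in Z$.

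Again by (3), $U(c)\subseteq C$. The subspace $j(V)+U(c)$ of $Q$ contains $\overline u$ for every $u\in\sigma^+$. Hence it contains all the $z_r$ and is stable under the arrows, as well as under the vertices. So it equals $Q$. Since $j(V)\cap C=0$, we conclude that $C=U(c)$.

*Step 2. Every $c\in Z$ lies in the image of $\psi$.*

As $IM_c=0$, the map $\pi_c$ induces a $\Lambda$-homomorphism $\overline\pi_c:Q\to M_c$. Let $C$ be its kernel. Lemma 3.6(i) gives $\overline\pi_c\circ j=\mathrm{id}_V$, so
$$C\in\mathcal O\qquad\text{and}\qquad\mathrm{pr}_C=\overline\pi_c.\tag{4}$$
The canonical map $V\to Q/C$ is thus inverse to the module isomorphism $Q/C\to M_c$ induced by $\overline\pi_c$. By Lemma 3.6(ii), it carries $V_l$ onto $J^l(Q/C)$. This means that $C\in\mathcal G_Q(\sigma)$. Comparing (3) with Lemma 3.6(i), we find $\psi(C)=c$.

*Step 3. The bijection $\psi:\mathcal G_Q(\sigma)\to Z$ and its inverse are morphisms.*

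By Observation 2.1, we may use $\mathrm{pr}_C$ as the coordinate of $C$. By (3), $\psi(C)$ depends linearly on $\mathrm{pr}_C$. Conversely, if $C=\psi^{-1}(c)$, then (4) gives
$$\mathrm{pr}_C(pz_r)=A_p(c)\,[\widehat z_r]_c$$
for each path $p\widehat z_r$. The right-hand side is polynomial in $c$, and the elements $pz_r$ span $Q$. So $\mathrm{pr}_C$ depends polynomially on $c$. This proves (a) and (c).

As for (b), the equality $\chi=\phi\circ\psi^{-1}$ follows from (a). For $C\in\mathcal G_Q(\sigma)$, the module $Q/C$ has skeleton $\sigma$ by definition. Conversely, let $M$ be a $\Lambda$-module and $f:\widehat Q\to M$ an epimorphism satisfying (1). Then $f$ factors through $Q$, the kernel $C$ of the induced map lies in $\mathcal G_Q(\sigma)$, and $M\cong Q/C$. $\square$

### 3.D. The big chart in terms of the small one

Let $\sigma$ be a skeleton in $\widehat{\mathbf P}$ compatible with $\mathbb S$. Number the generators so that $\widehat z_1,\dots,\widehat z_t$ are the paths of length zero in $\sigma$, and identify $P$ with $\bigoplus_{r\le t}\Lambda z_r$. Then $\sigma$ is also a skeleton in $\widehat P$.

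The critical paths in $\widehat{\mathbf P}$ are those in $\widehat P$, together with $\widehat z_{t+1},\dots,\widehat z_d$. Accordingly, the index set for $\mathbf P$ splits as $N_1\sqcup N_0$. Here $N_1$ is the index set for $P$, and $N_0$ consists of the pairs $(\widehat z_r,b)$ with $r>t$ and $b\in\sigma(\widehat z_r)$.

**Theorem 3.7.** *In the coordinates of Theorem 3.4,*
$$\mathrm{GRASS}(\sigma)=\mathfrak{Grass}(\sigma)\times\mathbb A^{N_0},\qquad\text{and}\qquad|N_0|=\sum_i d_i(d_i-t_i).$$

*Proof.* The matrices $A_\rho$ are the same for $P$ and $\mathbf P$, and involve only the variables indexed by $N_1$. So the first equality follows from Theorem 3.4(c). Exactly $d_i-t_i$ of the paths $\widehat z_r$ with $r>t$ end in $e_i$, and $|\sigma(\widehat z_r)|=d_i$ for each of them. $\square$

The theorem of the introduction is now proved.

## 4. Complements and an example

For completeness, we include two further properties of the charts, with essentially the arguments of [9, Section 3], and then compare our equations with the original ones.

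**Observation 4.1.** *The sets $\mathcal G_Q(\sigma)$, for $\sigma$ compatible with $\mathbb S$, cover $\mathcal G_Q(\mathbb S)$. Each is stable under the group of automorphisms $g$ of $Q$ with $g(z_r)\in K^*z_r+JQ$ for all $r$.*

*Proof.* Let $C\in\mathcal G_Q(\mathbb S)$ and $M=Q/C$. Among the $\widehat z_r$, choose a set $\sigma_0$ inducing a basis of $M/JM$. Once $\sigma_l$ is chosen, the paths $\alpha b$ with $b\in\sigma_l$ span $J^{l+1}M/J^{l+2}M$, and we choose a basis $\sigma_{l+1}$ among them. Then $\sigma=\bigcup_l\sigma_l$ is a skeleton compatible with $\mathbb S$, and $C\in\mathcal G_Q(\sigma)$.

If $g$ is as stated and $b\in\sigma$ has length $l$, then $g(\overline b)\in K^*\overline b+J^{l+1}Q$. Since $g$ induces an isomorphism $Q/g^{-1}(C)\to Q/C$, it follows that $C\in\mathcal G_Q(\sigma)$ implies $g^{-1}(C)\in\mathcal G_Q(\sigma)$. $\square$

**Remark 4.2.** Suppose that $R$ generates $I$ as a left ideal. The paths $\widehat z_r\in\sigma$ generate $M_c$, so $IM_c=\sum_rK\Gamma R*\widehat z_r$. In Theorem 3.4(c), it is then enough to keep the columns of the $A_\rho$ indexed by these $\widehat z_r$.

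Their entries are the polynomials of [9, 3.14]. Indeed, the latter are defined as the coefficients $\tau_b$ in a congruence $\rho\widehat z_r\equiv\sum_{b\in\sigma}\tau_b(X)\,b$ modulo the submodule generated by the differences $u-[u]_X$. Substitute any $c\in\mathbb A^N$ for $X$ and apply $\pi_c$, which annihilates these differences and fixes $\sigma$. The result is $\rho*\widehat z_r=\sum_b\tau_b(c)\,b$.

**Example 4.3.** Let $\Gamma$ have one vertex and two loops $\alpha,\beta$, and let $I$ be generated by $\rho=\alpha\beta-\beta\alpha$ and the paths of length $3$. Take $\mathbb S=(S_1,S_1,S_1)$ and $\sigma=\{\widehat z,\ \alpha\widehat z,\ \beta\alpha\widehat z\}$. The critical paths of length at most $2$ in $\widehat P$ are $\beta\widehat z$ and $\alpha^2\widehat z$. Writing
$$[\beta\widehat z]_c=x\,\alpha\widehat z+y\,\beta\alpha\widehat z,\qquad[\alpha^2\widehat z]_c=w\,\beta\alpha\widehat z,$$
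we obtain
$$A_\alpha=\begin{pmatrix}0&0&0\\1&0&0\\0&w&0\end{pmatrix},\qquad A_\beta=\begin{pmatrix}0&0&0\\x&0&0\\y&1&0\end{pmatrix},\qquad A_\rho=\begin{pmatrix}0&0&0\\0&0&0\\wx-1&0&0\end{pmatrix}.$$
The paths of length $3$ act as zero and contribute no equations. Thus $\mathfrak{Grass}(\sigma)$ is the surface $wx=1$ in $\mathbb A^3$, and $\mathrm{GRASS}(\sigma)$ is its product with $\mathbb A^6$.
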